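\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\s}{\mathrm{s}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\G}{\mathcal{G}^{\mathrm{cs}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Stable structure for weighted safe sets:\\ triangle-free graphs, planar graphs and the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-empty vertex set $S$ of a vertex-weighted graph $(G,w)$ is \emph{safe} if no component of $G[S]$ is adjacent to a heavier component of $G-S$. Fujita, Jensen, Park and Sakuma asked for the family $\G$ of graphs that have a connected safe set of minimum weight among all safe sets, whatever the positive weights are. Fujita, Park and Sakuma gave a list of its bipartite members. We show that this list is incomplete, and we determine all triangle-free members of $\G$; apart from $K_1$ and the cycles, they are built from finite preorders. We also characterize the planar members by forbidden contractions, and prove that every member other than a cycle has diameter at most three. Finally, we prove that deciding membership in $\G$ is $\Pi_2^p$-complete, even for $3$-colorable graphs. So, unless the polynomial hierarchy collapses, no efficiently checkable description extends from triangle-free graphs to $K_4$-free graphs.
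\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $G$ always denotes a connected graph. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Components are identified with their vertex sets. Two disjoint sets are \emph{adjacent} if some edge joins them, \emph{anticomplete} if none does, and \emph{complete} to each other if all possible edges do. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The set $X$ \emph{dominates} the vertices of $N[X]$, and it is \emph{dominating} if $N[X]=V(G)$. We abbreviate $X\setminus\{v\}$ and $X\cup\{v\}$ to $X-v$ and $X+v$.

A \emph{weight function} $w$ gives each vertex a positive real weight, and $w(X)$ is the total weight of $X$. A non-empty set $S\subseteq V(G)$ is a \emph{safe set} of $(G,w)$ if $w(C)\ge w(D)$ for all adjacent components $C$ of $G[S]$ and $D$ of $G-S$. The least weight of a safe set is denoted by $\s(G,w)$, and the least weight of a connected safe set by $\cs(G,w)$. Let $\G$ be the family of connected graphs $G$ with $\s(G,w)=\cs(G,w)$ for all weight functions $w$.

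Safe sets go back to Fujita, MacGillivray and Sakuma \cite{FMS}, and the weighted version to Bapat et al.\ \cite{Bapat}. Much of the later work is algorithmic; see \cite{Agueda,Belmonte,ER}. Our subject is the following structural question of Fujita, Jensen, Park and Sakuma.

\begin{problem}[\cite{FJPS}]\label{problem}
Which graphs belong to $\G$?
\end{problem}

They showed that $\G$ is closed under suppressing a vertex of degree two that lies on no triangle, and they proved the following.

\begin{thm}[\cite{FJPS}]\label{thm:cycle}
The family $\G$ contains all cycles.
\end{thm}

The closest work to ours is that of Fujita, Park and Sakuma \cite{FPS}. They proved that a connected chordal graph is in $\G$ exactly when its diameter is at most three, and that a triangle-free member of $\G$ is a cycle or has diameter at most three. Their main theorem is a list of the bipartite members of $\G$. The sequel \cite{FPS2} gives algorithms for the graphs on that list.

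Our first results concern arbitrary graphs. We say that $G$ is \emph{contractible} to $H$ if $H$ arises by partitioning $V(G)$ into connected sets, called \emph{bags}, and shrinking each bag to a vertex. The \emph{banner} is a $4$-cycle with one pendant edge, and $P_5$ is the path on five vertices. Put
\[
\F_2=\{P_5,\text{ banner}\}\cup\{K_{2,n}:n\ge3\},\qquad
\F=\F_2\cup\{K_{m,n}:3\le m<n\}.
\]

\begin{thm}\label{thm:contraction}
Let $G$ be a connected graph.
\begin{itemize}
\item[\rm(i)] If $G$ is contractible to a member of $\F_2$, then $G\notin\G$.
\item[\rm(ii)] If $G$ is contractible to no member of $\F$, then $G\in\G$.
\end{itemize}
\end{thm}

In \cite{FPS}, part (i) was proved for $P_5$, and for the other members of $\F_2$ under extra conditions on the bags. Every member of $\F\setminus\F_2$ contains $K_{3,4}$ as an induced subgraph, so we obtain the following.

\begin{cor}
A connected planar graph, or more generally a connected graph with no induced minor $K_{3,4}$, is in $\G$ if and only if it is contractible to no member of $\F_2$.
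\end{cor}

We also remove the hypotheses from the two diameter bounds of \cite{FPS}.

\begin{thm}\label{thm:diam}
Every graph in $\G$ is a cycle or has diameter at most three.
\end{thm}

The triangle-free members of $\G$ are described by the next construction.

\begin{defn}
Let $H$ be a bipartite graph, possibly empty, with a fixed bipartition $(X',Y')$. The graph $H^+$ is obtained by adding two adjacent vertices $x,y$, joining $x$ to all of $Y'$, and joining $y$ to all of $X'$.

Let $I$ be a finite, possibly empty, set with a preorder (a reflexive and transitive relation) $\preceq$, and let $p,q\ge0$. The graph $H(I;p,q)$ has vertices $x_i\in X'$ and $y_i\in Y'$ for $i\in I$, where $x_iy_j$ is an edge if and only if $i\preceq j$. It also has $p$ isolated vertices in $X'$ and $q$ isolated vertices in $Y'$. We put $D(I;p,q)=H(I;p,q)^+$. The \emph{classes} of $I$ are the classes of the equivalence relation ``$i\preceq j$ and $j\preceq i$''.
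\end{defn}

\begin{thm}[Main Theorem]\label{thm:main}
For a connected triangle-free graph $G$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $G\in\G$;
\item[\rm(ii)] $G$ is contractible to no member of $\F$;
\item[\rm(iii)] $G$ is of one of the following types:
\begin{itemize}
\item[\rm(I)] $K_1$, or a cycle of length at least four;
\item[\rm(II)] $D(I;0,0)$, where $I$ is an antichain or a chain with two elements;
\item[\rm(III)] $D(I;p,q)$, where every class of $I$ has at least two elements.
\end{itemize}
\end{itemize}
\end{thm}

Type (II) consists of the book graphs and $K_{3,3}$ minus an edge. Type (III) with $I=\emptyset$ gives the stars and double stars. In our notation, the list in \cite[Theorem~1.5]{FPS} allows type (III) only when $I$ has at most two classes. That list is therefore incomplete. For example, it misses the graph formed by three copies of $K_{3,3}$ that share one edge. It has polynomially many graphs of order $n$, while the correct list has $2^{\Omega(n^2)}$. The faulty step is in Case~1 of the proof of the `only if' part, where all vertices of a set $D_0\cap Y$ are said to have the same neighborhood; this fails in the example just given. We use several ideas from \cite{FPS}, as indicated below, but we prove all that we need from it.

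Our last theorem shows why such a description stops at triangle-free graphs.

\begin{thm}\label{thm:hard}
Deciding whether a connected graph belongs to $\G$ is $\Pi_2^p$-complete, even for $3$-colorable graphs.
\end{thm}

This answers Problem~\ref{problem} in a negative sense. Unless the polynomial hierarchy collapses, neither membership nor non-membership in $\G$ has certificates that can be checked in polynomial time. The construction also shows, unconditionally, that $\G$ is not closed under edge contraction and that neither part of Theorem~\ref{thm:contraction} has a converse.

Section~\ref{sec:prel} collects some basic facts. Section~\ref{sec:out} constructs weight functions from contractions and proves Theorem~\ref{thm:contraction}(i). Section~\ref{sec:dom} treats triangle-free graphs with a dominating edge. Section~\ref{sec:proofs} completes the proofs of the structural theorems, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

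\section{Preliminaries}\label{sec:prel}

As $G$ is connected, a connected set $S$ is safe if and only if every component of $G-S$ weighs at most $w(S)$. In particular, if $V(G)$ is partitioned into two connected sets, then a heavier one is a connected safe set.

Following \cite{FPS}, let $\beta(G,S)$ be the contraction of $G$ whose bags are the components of $G[S]$ and of $G-S$. These graphs are exactly the bipartite contractions of $G$. The next lemma is essentially \cite[Lemma~2.1]{FPS}.

\begin{lem}\label{lem:beta}
Let $G'$ be a contraction of $(G,w)$, in which each vertex has the weight of its bag. Then the union of the bags of a connected safe set of $G'$ is a connected safe set of $G$. Consequently, if $S$ is a safe set of $(G,w)$ and $\beta(G,S)\in\G$, then $\cs(G,w)\le w(S)$.
\end{lem}

\begin{proof}
Taking unions of bags preserves weights, connectedness and components. For the second statement, note that the components of $G[S]$ form a safe set of $\beta(G,S)$ of weight $w(S)$.
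\end{proof}

A vertex $z$ of a connected set $A$ is \emph{removable} from $A$ if $A-z$ is connected or empty.

\begin{lem}\label{lem:removable}
Let $A$ be a connected set.
\begin{itemize}
\item[\rm(i)] If $\emptyset\ne K\subseteq A$ and $A\setminus K$ is connected or empty, then some vertex of $K$ is removable from $A$.
\item[\rm(ii)] If $s,t\in A$ are distinct and no other vertex is removable from $A$, then $G[A]$ is a path from $s$ to $t$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), grow a spanning tree of $A\setminus K$ to one of $A$, a vertex at a time, and take the last vertex. In (ii), a spanning tree has no leaves other than $s$ and $t$, so it is a path. A chord would make an inner vertex removable.
\end{proof}

A graph is \emph{well-covered} if all its maximal independent sets have the same size. We need Ravindra's description of the bipartite ones, in the form given by Villarreal.

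\begin{thm}[\cite{Ravindra}, {\cite[Theorem~1.1]{Villarreal}}]\label{thm:wc}
A bipartite graph without isolated vertices is well-covered if and only if it is $H(I;0,0)$ for some finite preordered set $I$.
\end{thm}

Exchanging the two sides of a component only reverses the preorder on that component. So the theorem applies to any prescribed bipartition.

\section{Contractions that exclude a graph from $\G$}\label{sec:out}

In this section, $\eps>0$ is sufficiently small in terms of $|V(G)|$.

\subsection{Graphs contractible to a member of $\F_2$}

A \emph{pair} $(A_1,A_2)$ consists of two anticomplete connected sets. Its \emph{pieces} are the components of $G-(A_1\cup A_2)$. A piece is \emph{full} if it is adjacent to both sets, and \emph{pendant at $A_i$} if it is adjacent to $A_i$ only. At least one piece is full. The pair is \emph{bad} if it has
\begin{itemize}
\item[(a)] a piece pendant at $A_1$ and a piece pendant at $A_2$, or
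\item[(b)] at least two full pieces and a pendant piece, or
\item[(c)] at least three full pieces.
\end{itemize}
Pendant pieces can be absorbed into $A_1$ and $A_2$. Hence $G$ has a bad pair if and only if it is contractible to a member of $\F_2$.

The next lemma uses geometrically decreasing weights to force a connected safe set to be a union of bags.

\begin{lem}\label{lem:lex}
Let $(A_1,A_2)$ be a pair in which $A_2$ is adjacent to at least three pieces. Let $B_1,B_2,B_3$ be distinct pieces, let $a_1\in A_1$ be adjacent to $B_1$ and $B_2$, and let $a_2\in A_2$ be adjacent to $B_3$. If $B_3$ is pendant at $A_2$, or if $a_2$ is adjacent to at least two pieces, then $G\notin\G$.
\end{lem}

\begin{proof}
Regard $A_1$, $A_2$ and all pieces as bags, and give each bag a root. The root of $A_i$ is $a_i$. The roots $b_j\in B_j$ are chosen so that $a_1b_1$, $a_1b_2$ and $a_2b_3$ are edges. The other roots are arbitrary.

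List the non-roots as $z_1,\dots,z_N$, bag by bag: first the pieces other than $B_3$, then $B_3$, then $A_1$ and $A_2$. Within a bag, list the vertices by increasing distance from the root in that bag. Put $w(z_t)=4^{-t}$ and $\eta=4^{-N-1}$. Choose the weights of the roots so that $w(A_1)=1+\eta$ and every other bag weighs $1$. We have
\begin{equation}\label{eq:tail}
\eta+\sum_{s=t+1}^{N}4^{-s}<\tfrac13\,4^{-t}\qquad(0\le t\le N).
\end{equation}
In particular, the weight of a set with $j$ roots differs from $j$ by less than $1/3$.

The set $A_1\cup A_2$ is safe. Suppose that $S$ is a connected safe set with $w(S)\le2+\eta$. Then $S$ has at most two roots. It has exactly two, since otherwise $\{a_1,b_1\}$ or $\{a_2,b_3\}$ avoids $S$ and is heavier than $S$. Let $\hat S$ be the union of the bags of these two roots.

We claim that $S=\hat S$. If not, let $z_t$ be the first vertex in their symmetric difference. If $z_t\in S$, then $w(S)>2+\eta$ by \eqref{eq:tail}. So $z_t\in\hat S\setminus S$, and \eqref{eq:tail} gives $w(S)<2-\frac23 4^{-t}$. For a bag $B\not\subseteq\hat S$, let $B^t$ consist of its root and its vertices among $z_1,\dots,z_t$. This set is connected and avoids $S$. Two such sets together weigh more than $2-\frac13 4^{-t}$, so no two of them are adjacent.

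It follows that the roots in $S$ meet each of the edges $a_1b_1$, $a_1b_2$, $a_2b_3$. So they are $a_1,a_2$ or $a_1,b_3$. In the first case $z_t\in A_1\cup A_2$, so $S$ avoids all pieces and is disconnected. In the second case $z_t\in A_1\cup B_3$, so $B^t=B$ for every piece $B\ne B_3$. Thus $S\subseteq A_1\cup A_2\cup B_3$, and $a_2$ is adjacent to no piece other than $B_3$. By hypothesis $B_3$ is then pendant at $A_2$, and again $S$ is disconnected. This proves the claim.

Hence $S$ is the union of some $A_i$ and one piece. If $i=1$, then a component of $G-S$ contains $A_2$ and two pieces, and weighs at least $3$. If $i=2$, then a component of $G-S$ contains $A_1$ and one of $B_1,B_2$, and weighs at least $2+\eta>2=w(S)$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}(i)]
We treat the three kinds of bad pair in turn.

\smallskip\noindent\textbf{(Case a)} This is \cite[Lemma~3.1]{FPS}, and we recall the argument. Let $B_i$ be pendant at $A_i$, and take edges $a_ib_i$ with $a_i\in A_i$ and $b_i\in B_i$. Give weight $\eps$ to the vertices of the full pieces, and $\eps^2$ to all other vertices except $a_1,b_1,a_2,b_2$. Complete the weights so that $w(A_1)=w(B_1)=3$ and $w(A_2)=w(B_2)=2$. Then $A_1\cup A_2$ is safe. A connected safe set of weight at most $5$ contains exactly one of $a_1,b_1$, and hence at least one of $a_2,b_2$. It therefore meets a full piece and weighs more than $5$, a contradiction.

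\smallskip
For the other cases we use an observation. Suppose that a pair has at least two full pieces, and that $z$ is removable from $A_i$ and adjacent to at most one piece. Then $A_i\ne\{z\}$. If we replace $A_i$ by $A_i-z$, then $z$ joins one piece or forms a new piece. Each old piece stays full, or stays pendant at the same side.

\smallskip\noindent\textbf{(Case b)} Among the pairs with at least two full pieces and a piece $B_3$ pendant at $A_2$, choose one with $|A_1|$ minimum. By the observation, a removable vertex $a_1$ of $A_1$ is adjacent to two pieces. Lemma~\ref{lem:lex} applies.

\smallskip\noindent\textbf{(Case c)} Among the pairs with at least three full pieces, choose one with $|A_1|$ minimum, and then with $|A_2|$ minimum. Suppose that $G\in\G$. For $z\in A_1\cup A_2$, let $\tau(z)$ be the set of pieces adjacent to $z$. By the observation, $|\tau(z)|\ge2$ whenever $z$ is removable from $A_1$ or from $A_2$.

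Let $a_i\in A_i$ satisfy $|\tau(a_i)|\ge2$ for $i=1,2$. If $|\tau(a_1)\cup\tau(a_2)|\ge3$, then we can choose two pieces in $\tau(a_1)$ and a third in $\tau(a_2)$, contrary to Lemma~\ref{lem:lex}. Hence there are two full pieces $B_1,B_2$ such that $\tau(z)=\{B_1,B_2\}$ whenever $|\tau(z)|\ge2$.

Let $Z$ be the set of vertices of $A_1$ adjacent to a piece other than $B_1,B_2$. Then $Z$ is anticomplete to $B_1\cup B_2$, and no vertex of $Z$ is removable from $A_1$. Let $B_3$ be a third full piece, and let $A_1'$ be a component of $G[Z]$ adjacent to $B_3$. For each $z\in Z\setminus A_1'$, choose a component $K_z$ of $G[A_1-z]$ that does not contain $A_1'$. By Lemma~\ref{lem:removable}(i), $K_z$ contains a vertex removable from $A_1$, so $K_z$ is adjacent to $B_1$. Therefore
\[
A_2'=A_2\cup B_1\cup B_2\cup\bigcup_{z\in Z\setminus A_1'}(K_z+z)
\]
is connected. It is also anticomplete to $A_1'$. Since $Z\subseteq A_1'\cup A_2'$, each piece of $(A_1',A_2')$ is an old piece or a subset of $A_1\setminus A_1'$. In particular, $B_3$ is a full piece of the new pair.

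No vertex of $A_1'$ is removable from $A_1$. By Lemma~\ref{lem:removable}(i), $G[A_1\setminus A_1']$ has at least two components, and each contains a vertex removable from $A_1$. So each of them contains the interior of a path from $A_1'$ to $B_1$, and hence a full piece of $(A_1',A_2')$. The new pair has at least three full pieces and $|A_1'|<|A_1|$, a contradiction.
\end{proof}

\subsection{Contractions to larger complete bipartite graphs}

\begin{lem}\label{lem:limit}
Let $G\in\G$ be contractible to $K_{m,n}$ with $m\ge2$, and let $A$ be the union of the $m$ bags of one side. Let $w_0\ge0$ be a function on $V(G)$ under which every bag weighs $1$. Then there is a set $S$ with $w_0(S)\le m$ and $w_0(S\cap A)<m$ such that $w_0(D)\le m$ for every component $D$ of $G-S$.
\end{lem}

\begin{proof}
Let $\nu$ spread weight $1$ evenly over each bag. Put $w_\eps=(1-\eps^2)w_0+\eps^2\nu$ on $A$ and $w_\eps=(1-\eps)w_0+\eps\nu$ elsewhere. Then $A$ is a safe set of $(G,w_\eps)$ of weight $m$. So some fixed set $S$ is a connected safe set with $w_\eps(S)\le m$ for arbitrarily small $\eps$. Letting $\eps\to0$ gives the two non-strict inequalities. If $w_0(S\cap A)=m$, then $S$ meets every bag in $A$ and so has a vertex outside $A$. This gives $w_\eps(S)\ge(1-\eps^2)m+\eps/|V(G)|>m$, a contradiction.
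\end{proof}

\begin{cor}\label{cor:transversal}
Let $G$ be contractible to $K_{m,n}$ with $2\le m<n$. If one vertex can be chosen from each bag so that the chosen vertices induce $K_{m,n}$, then $G\notin\G$.
\end{cor}

\begin{proof}
Otherwise apply Lemma~\ref{lem:limit} to the indicator function of the chosen vertices. At least $n$ of them avoid $S$, including one from each side. They lie in one component of $G-S$, a contradiction.
\end{proof}

Call $G$ \emph{admissible} if $G\in\G$ or $G$ is contractible to no member of $\F$. By Theorem~\ref{thm:contraction}(i), an admissible graph has no bad pair.

\begin{lem}\label{lem:twins}
Let $G$ be admissible. Let $(U,T,C)$ be a partition of $V(G)$ such that $U$ and $T$ are independent and complete to each other, $|U|\ge2$, $C$ is connected, and $N(C)=T$. Then each connected set $P\subseteq C$ is adjacent to at most one vertex of $T$ or to all of them.
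\end{lem}

\begin{proof}
We first show that $|T|\le|U|+1$ (compare \cite[Lemma~3.6]{FPS}). Suppose not, and put $h=|U|+1$. Then $G$ is contractible to $K_{h,|T|}\in\F$, so $G\in\G$ by admissibility. Give weight $1$ to each vertex of $U\cup T$, and $1/|C|$ to each vertex of $C$. As $U\cup C$ is safe, there is a connected safe set $S$ with $w(S)\le h$. Clearly $T\not\subseteq S$. If $U\subseteq S$, then $S=U+t$ for some $t\in T$. If $U\not\subseteq S$, then $(U\cup T)\setminus S$ is connected, and $|U\cup T|\ge2h$ forces $|S\cap(U\cup T)|=h$. In both cases $S\subseteq U\cup T$. So $G-S$ is connected and weighs more than $h$, a contradiction.

Now let $P$ be a counterexample to the lemma. Put $A_1=P\cup(N(P)\cap T)$, and let $A_2,\dots,A_r$ be the singletons of $T\setminus A_1$. Then $2\le r\le|T|-1\le|U|$. These sets form a \emph{cover}, by which we mean a family of at least two pairwise anticomplete connected subsets of $T\cup C$, each meeting $T$, whose union contains $T$. As $T\cup C$ is connected, every member of a cover has a neighbor in $C$ outside the union of the cover.

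Take a cover with the least number $r'$ of members, and then with the largest union. A vertex of $C$ outside the union that is adjacent to some member is adjacent to all members, since otherwise adding it would give a better cover. So every component of the complement of the union is adjacent to all members. There are $n>|U|\ge r'$ such components. Thus $G$ is contractible to $K_{r',n}\in\F$, and so $G\in\G$.

Return to $A=A_1\cup\dots\cup A_r$. Take $a\in A_1\cap T$ and an $r$-element set $U_0\subseteq U$. The set $K=U_0\cup\{a\}\cup A_2\cup\dots\cup A_r$ induces $K_{r,r}$. Give weight $1$ to the vertices of $K-a$, weight $\eps^2$ to those of $A_1-a$, and weight $\eps$ to those outside $K\cup A_1$. Choose $w(a)$ so that $w(A_1)=1$. Then $A$ is safe, so there is a connected safe set $S$ with $w(S)\le r$.

If $|S\cap K|<r$, then $K\setminus S$ is connected and heavier than $S$. Hence $|S\cap K|=r$. It follows that $S\subseteq K\cup A_1$, and that $S\subseteq K$ if $a\notin S$. Since $S$ is connected, $S\cap K$ is not a side of $K_{r,r}$. So $K\setminus S$ lies in one component of $G-S$. This component contains every $A_i$ that meets $K\setminus S$, as well as a neighbor in $C\setminus A$ of such an $A_i$. It weighs at least $r+\eps$, a contradiction.
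\end{proof}

\section{Triangle-free graphs with a dominating edge}\label{sec:dom}

The triangle-free graphs with a dominating edge are exactly the graphs $H^+$. Their bipartite contractions are easy to describe.

\begin{lem}\label{lem:flip}
Let $G=H^+$ and $S\subseteq V(G)$. If $S$ contains both or neither of $x,y$, then $\beta(G,S)$ is $K_1$ or a star. If $x\in S$ and $y\notin S$, then
\[
\beta(G,S)\cong(H-N_H[\Phi])^+,\qquad\text{where }\Phi=(X'\setminus S)\cup(Y'\cap S).
\]
Every set $\Phi\subseteq V(H)$ arises in this way.
\end{lem}

\begin{proof}
Every set containing $x$ and $y$ is connected, which gives the first statement. In the second case, each vertex of $N_H[\Phi]$ lies in the bag of $x$ or of $y$. Each other vertex of $H$ is a bag by itself, adjacent to exactly one of those two bags, namely that of its neighbor in $\{x,y\}$. The last statement is clear.
\end{proof}

\subsection{Sufficiency}

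\begin{lem}\label{lem:closed}
If $G$ is of type {\rm(II)} or {\rm(III)}, then every $\beta(G,S)$ is $K_1$ or of type {\rm(II)} or {\rm(III)}.
\end{lem}

\begin{proof}
Write $G=H^+$. By Lemma~\ref{lem:flip}, it suffices to consider $H'=H-N_H[\Phi]$. If $H$ is a matching, then so is $H'$. If $I$ is a two-element chain, then $H$ is a path on four vertices, and $H'$ is $H$ or an induced subgraph of an edge. This settles type (II).

For type (III), let $I_1$ be the set of $j$ with $i\preceq j$ for some $x_i\in\Phi$, and let $I_2$ be the set of $j$ with $j\preceq i$ for some $y_i\in\Phi$. For $j\in I_1$, the vertex $y_j$ is deleted, and $x_j$ is deleted or becomes isolated. The symmetric statement holds for $j\in I_2$. For $j\in I'=I\setminus(I_1\cup I_2)$, both vertices remain. Thus $H'=H(I';p',q')$ for some $p',q'$, and $I'$ is a union of classes.
\end{proof}

\begin{prop}\label{prop:suff}
Every graph of type {\rm(II)} or {\rm(III)} is in $\G$.
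\end{prop}

\begin{proof}
We extend the exchange arguments of \cite[Section~4]{FPS}. Given a safe set $S$ of $(G,w)$, we seek a connected safe set of weight at most $w(S)$. By Lemmas~\ref{lem:beta} and~\ref{lem:closed}, we may pass to $\beta(G,S)$ and assume that $S$ is a side of $G$. Reversing the preorder if necessary, let $S=X'+x$. Then every vertex of $S$ is at least as heavy as each of its neighbors.

\smallskip\noindent\textbf{(Case 1)} $G$ is of type (II). The connected sets $Y'+x$ and $X'+y$ partition $V(G)$. Both weigh at most $w(S)$, since $w(y_i)\le w(x_i)$ and $w(y)\le w(x)$. A heavier one is safe.

\smallskip\noindent\textbf{(Case 2)} $G$ is of type (III) and $p>0$. Let $u\in X'$ be isolated in $H$. Start with $S'=S-u+y$, which weighs at most $w(S)$. Add vertices of $Y'$ one at a time as long as $w(S')<w(u)$. Throughout, $S'$ is connected and $G-S'$ has no edges. Each vertex of $Y'$ weighs at most $w(x)$, so after any addition $w(S')<w(u)+w(x)\le w(S)$. If we reach $w(S')\ge w(u)$, then $S'$ is safe. Otherwise $u$ is heavier than $V(G)-u$, and $\{u\}$ is safe.

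\smallskip\noindent\textbf{(Case 3)} $G$ is of type (III) and $p=0$. If $I=\emptyset$, then $S=\{x\}$ is connected. Otherwise, among the indices in maximal classes, choose $i$ with $w(x_i)$ minimum. Let $J$ be its class. If $J=I$, then $y$ and all $y_j$ have the same neighborhood, and in that case we relabel them so that $y$ is the heaviest.

The set $S'=S-x_i+y$ is connected and weighs at most $w(S)$. The components of $G-S'$ are $D=\{x_i\}\cup\{y_j:j\in J\}$ and single vertices of weight at most $w(x)$. Let $\mu=\max_{j\in J}w(y_j)$, and take $i'\in J-i$. Then $w(x_{i'})\ge w(x_i)$, so it suffices to find $|J|$ vertices of weight at least $\mu$ in $S'-x_{i'}$.

The vertices $x$ and $x_j$ with $j\in J\setminus\{i,i'\}$ give $|J|-1$ of them. If $J=I$, the last one is $y$. If $J\ne I$, then some $k\notin J$ lies below $J$ or in another maximal class. Accordingly $x_k$ is adjacent to all $y_j$ with $j\in J$, or $w(x_k)\ge w(x_i)$. In either case $w(x_k)\ge\mu$.
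\end{proof}

\subsection{Necessity}

\begin{prop}\label{prop:nec}
If $G=H^+$ is admissible, then it is of type {\rm(II)} or {\rm(III)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flip}, no graph $H-N_H[\Phi]$ has either of the following forms.
\begin{itemize}
\item[(1)] $K_{a,b}$ with $1\le a<b$. Otherwise $G$ is contractible to $K_{a+1,b+1}$, and Corollary~\ref{cor:transversal} applies to $x$, $y$ and the vertices of $K_{a,b}$.
\item[(2)] One edge together with at least one isolated vertex. Otherwise $G$ is contractible to the banner.
\end{itemize}

We show that $H$ is well-covered by a standard argument (see \cite{CST}). Suppose not, and take a smallest graph $H'=H-N_H[\Phi]$ that is not well-covered. For each vertex $v$ of $H'$, the graph $H'-N_{H'}[v]$ is well-covered. So all maximal independent sets of $H'$ containing $v$ have the same size $f(v)$. The function $f$ is not constant, but it agrees on non-adjacent vertices. Hence $V(H')$ splits into two non-empty sets that are complete to each other. So $H'$ is complete bipartite, and its sides differ in size because it is not well-covered. This is form (1), a contradiction.

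By Theorem~\ref{thm:wc}, $H=H(I;p,q)$. We may assume that some class is a singleton $\{i\}$. Put
\[
\Phi=\{y_j:j\preceq i,\ j\ne i\}\cup\{x_j:j\not\preceq i\}.
\]
Then $H-N_H[\Phi]$ consists of the edge $x_iy_i$ and $p+q$ isolated vertices, so $p=q=0$.

Let $a\preceq b$ be distinct. If $a\not\preceq i$, then also $b\not\preceq i$, and $H-N_H[\Phi-x_b]$ consists of $x_iy_i$ and the isolated vertex $x_b$. This is form (2). Hence $a\preceq i$, and symmetrically $i\preceq b$. In particular, $a$ and $b$ are not equivalent. So all classes are singletons, and the argument applies to every $i$. Thus in any comparable pair, the smaller element is the least element of $I$ and the larger is the greatest. Therefore $I$ is an antichain or a two-element chain.
\end{proof}

\section{Proofs of Theorems~\ref{thm:diam}, \ref{thm:main} and~\ref{thm:contraction}(ii)}\label{sec:proofs}

Let $G$ be a triangle-free graph with no bad pair. An \emph{end} of $G$ is a partition $(U,T,C)$ of $V(G)$ into non-empty sets such that $C$ is connected, $N(C)=T$, and $U$ is complete to $T$. Then $U$ and $T$ are independent. For each $u\in U$, we have $N(u)=T$, and $G-u$ is connected.

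If $|U|=1$, then $|T|\le2$, as the pair $(U,C)$ is not bad. The end is \emph{thin} if $|U|=1$ and $|T|=2$, and the vertex of $U$ is then a \emph{thin vertex}. All other ends are \emph{thick}. In a thick end, $(U-u)\cup T$ is connected for every $u\in U$. Part (i) below is a familiar device in the theory of minimal separators; compare \cite{BB}.

\begin{lem}\label{lem:ends}
Let $G$ be triangle-free with no bad pair.
\begin{itemize}
\item[\rm(i)] Every connected non-dominating set is contained in the set $C$ of some end $(U,T,C)$.
\item[\rm(ii)] If $(U,T,C)$ is thin, then every vertex removable from $C$ has a neighbor in $T$.
\item[\rm(iii)] Let $(U,T,C)$ be an end, and let $(U',T',C')$ be a thick end with $U'\cup T'\subseteq C$. Then $(U,T,C)$ is thick, and $T$ is adjacent to $T'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Extend the set to a maximal connected non-dominating set $C$. Put $T=N(C)$ and $U=V(G)\setminus N[C]$. For each $t\in T$ the set $C+t$ is dominating, so $t$ is complete to $U$.

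(ii) If $z$ is removable from $C$ and has no neighbor in $T$, then $(U,C-z)$ is a pair with two full pieces and the pendant piece $\{z\}$.

(iii) Take $u\in U$ and $u'\in U'$. The neighbors of $u'$ lie in the connected set $(U'-u')\cup T'\subseteq C$. So $u'$ is removable from $C$ and has no neighbor in $T$. By (ii), $(U,T,C)$ is thick. If $T$ and $T'$ were anticomplete, then $(U-u)\cup T$ and $(U'-u')\cup T'$ would form a bad pair, with pendant pieces $\{u\}$ and $\{u'\}$.
\end{proof}

\begin{lem}\label{lem:thin}
Let $G$ be triangle-free with no bad pair, and suppose that $G$ is not a cycle. If $u$ and $u'$ are thin vertices at distance at least three, then some edge between $N(u)$ and $N(u')$ dominates every thin vertex.
\end{lem}

\begin{proof}
Let $N(u)=\{t_1,t_2\}$ and $N(u')=\{s_1,s_2\}$. By Lemma~\ref{lem:ends}(ii), $u'$ separates $s_1$ from $s_2$ in the connected graph $G-N[u]$. So each component of $G-N[u]-N[u']$ is adjacent to exactly one $s_j$, and by symmetry to exactly one $t_i$. Call such a component, or an edge $t_is_j$, an \emph{$ij$-link}. Each of $t_1,t_2,s_1,s_2$ has a link, so we may assume that there are an $11$-link and a $22$-link.

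Suppose that there are no other kinds of link. Then $G-\{u,u'\}$ has two components $D_1,D_2$, with $t_i,s_i\in D_i$. If a vertex $z\ne t_1,s_1$ were removable from $D_1$, then $(D_1-z,D_2)$ would be a bad pair. By Lemma~\ref{lem:removable}(ii), $D_1$ induces a path from $t_1$ to $s_1$. The same holds for $D_2$, so $G$ is a cycle, a contradiction.

We may therefore assume that there is a $12$-link. Let $L$ be a path from $t_2$ to $s_2$ along a $22$-link, and let $L'$ be a path from $t_1$ to $s_1$ along an $11$-link. Take single edges whenever possible. If $t_1s_2$ is not an edge, then the pair $(\{t_1\},V(L)+u')$ has three full pieces: $\{u\}$, a $12$-link, and the piece containing $s_1$. So $t_1s_2$ is an edge. If there is also a $21$-link, then by symmetry all four edges $t_is_j$ are present.

Suppose that a thin vertex $v$ is anticomplete to $\{t_1,s_2\}$. The path $t_2ut_1s_2$ forms a cycle with $L$. If this cycle avoided $N[v]$, then $u$ would be removable from $V(G)\setminus N[v]$ and have no neighbor in $N(v)$, contrary to Lemma~\ref{lem:ends}(ii). So $N[v]$ meets $V(L)-s_2+u$. Likewise it meets $V(L')-t_1+u'$. If there is no $21$-link, then these two sets lie in different components of $G-\{t_1,s_2\}$, which is impossible. If there is a $21$-link, then they are $\{t_2,u\}$ and $\{s_1,u'\}$. In this case $\{t_1,s_2\}$ dominates $N[u]\cup N[u']$, so $v$ lies outside that set. Hence $vt_2s_1$ is a triangle, a contradiction.
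\end{proof}

\subsection{Proof of Theorem~\ref{thm:diam}}

\begin{proof}
Let $G\in\G$ have diameter at least four. Fix a vertex of maximum eccentricity, and let $S$ be the set of vertices at even distance from it. Each bag of $\beta=\beta(G,S)$ lies in one distance layer, so $\beta$ has diameter at least four. It is bipartite, and it has no bad pair by Theorem~\ref{thm:contraction}(i) applied to $G$.

We work in $\beta$ first. Let $v$ have eccentricity at least four. By Lemma~\ref{lem:ends}(i), there is an end $(U,T,C)$ such that $C$ contains all vertices within distance two of $v$. Then $v$ is at distance at least four from $U$. So there is an end $(U',T',C')$ such that $C'$ contains all vertices within distance two of $U$. Now $U$ and $U'$ are at distance at least four. Both ends are thin by Lemma~\ref{lem:ends}(iii). By Lemma~\ref{lem:thin}, $\beta$ is a cycle, of length $\ell\ge8$.

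Let $V_i\subseteq V(G)$, $i\in\mathbb Z_\ell$, be its bags in cyclic order, and put $W=V_{-1}\cup V_0\cup V_1$. No $z\in V_0$ is removable from $W$, since otherwise $(W-z,V_3\cup\dots\cup V_{\ell-3})$ is a bad pair. Apply Lemma~\ref{lem:removable}(ii) to $G[W]$ with $V_{-1}$ and $V_1$ each contracted to a vertex. We find that $V_0$ induces a path, possibly trivial, in which only the first vertex is adjacent to $V_{-1}$ and only the last is adjacent to $V_1$. The same holds for every bag, so $G$ is a cycle.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:contraction}(ii)}

A \emph{hub} of an end $(U,T,C)$ is a vertex $y\in T$ with $N(y)=N(T)$.

\begin{lem}\label{lem:hub}
In an admissible triangle-free graph, every thick end has a hub.
\end{lem}

\begin{proof}
Let $(U,T,C)$ be thick. We may assume that $|T|\ge2$, and then $|U|\ge2$. In fact $|T|\ge3$, since otherwise the two vertices of $T$ form a pair with $|U|+1$ full pieces. Let $X$ be the set of vertices of $C$ that are complete to $T$.

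The vertices of $T$ lie in distinct components of $G-(U\cup X)$. Indeed, consider a shortest path in this graph between two vertices of $T$. By Lemma~\ref{lem:twins}, its interior is adjacent to every vertex of $T$. The interior avoids $X$, so it has at least two vertices. A third vertex of $T$ then gives a shorter path.

Let $K_t$ be the component containing $t\in T$. It suffices to show that at most one $K_t$ has more than one vertex. Suppose that $K_s$ and $K_t$ both do. The set $V(G)\setminus K_t$ is connected, because it contains the connected set $U\cup X\cup\{s\}$, which every other part of it is attached to. A neighbor of $t$ in $K_t$ has no neighbor in $U\cup X$, as $G$ is triangle-free. So $V(G)\setminus K_t$ is not dominating, and there is an end $(U_t,T_t,C_t)$ with $U_t\cup T_t\subseteq K_t$. Define $(U_s,T_s,C_s)$ in the same way. By Lemma~\ref{lem:ends}(iii), both ends are thin.

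Let $U_t=\{u\}$. Then $u\ne t$, as $t$ has neighbors outside $K_t$. Each neighbor of $u$ is joined to $t$ by a path in $G-u$. If this path leaves $K_t$, it does so at a vertex of $U\cup X$, and that vertex is adjacent to $t$. So both neighbors of $u$ are joined to $t$ inside $(K_t-u)\cup U\cup X\subseteq C_s$. Thus $u$ is removable from $C_s$ and has no neighbor in $T_s$, contrary to Lemma~\ref{lem:ends}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cycle} and Proposition~\ref{prop:suff}, (iii) implies (i). The list in (iii) is closed under bipartite contractions; this is clear for type (I) and is Lemma~\ref{lem:closed} otherwise. The members of $\F$ are bipartite, and they lie outside $\G$ by Theorem~\ref{thm:contraction}(i) and Corollary~\ref{cor:transversal}. So (iii) implies (ii).

It remains to show that an admissible triangle-free graph $G\ne K_1$ is on the list. By Proposition~\ref{prop:nec}, we may assume that $G$ has no dominating edge, and hence no dominating vertex. We show that $G$ is a cycle.

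\begin{clm}
Every end of $G$ is thin.
\end{clm}

\begin{proof}
Let $y$ be a hub of a thick end $(U,T,C)$, and let $(U',T',C')$ be any end with $y\in C'$. We show that the second end is thick and that its hubs are adjacent to $y$.

No vertex of $U'$ is adjacent to $y$, so none has a neighbor in $T$. Hence $T\cap T'=U\cap U'=\emptyset$. Suppose first that $U'$ contains some $t\in T$. Then $|T|\ge2$, so $|U|\ge2$, and $T'=N(t)$ contains $U$ and a vertex of $C$. Thus the second end is thick and $T$ is adjacent to $T'$. If instead $U'\cap T=\emptyset$, then $U\cup T\subseteq C'$, and Lemma~\ref{lem:ends}(iii) gives the same conclusion. Now some vertex of $T'$ lies in $N(T)=N(y)$. So $y\in N(T')=N(y')$ for every hub $y'$ of the second end.

Suppose that a thick end exists, with hub $y$. By Lemmas~\ref{lem:ends}(i) and~\ref{lem:hub}, applied to $\{y\}$, there is a thick end with a hub $y'$ adjacent to $y$. Applying them to $\{y,y'\}$ gives a hub adjacent to both $y$ and $y'$. This is a triangle.
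\end{proof}

Thus every connected non-dominating set, and in particular every edge, is anticomplete to a thin vertex. If two thin vertices are at distance at least three, then $G$ is a cycle by Lemma~\ref{lem:thin}. We may therefore assume that $N[v]$ is dominating for every thin vertex $v$.

Let $u$ be thin, with $N(u)=\{t_1,t_2\}$. A thin vertex $u'$ anticomplete to $\{u,t_1\}$ is adjacent to $t_2$; let $N(u')=\{t_2,t_3\}$. The vertex $t_3$ is outside $N[u]$ and is not adjacent to $t_2$, so it is adjacent to $t_1$. Likewise, a thin vertex $u''$ anticomplete to $\{u,t_2\}$ is adjacent to $t_1$, and hence not to $t_3$. As $N[u']$ dominates $u''$, we get $u''=t_3$. Now $\{u',t_3\}$ is a component of the connected graph $G-N[u]$. Hence $G$ is a $5$-cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}(ii)]
Every graph $\beta(G,S)$ is bipartite and is contractible to no member of $\F$. It lies in $\G$ by Theorem~\ref{thm:main}, and Lemma~\ref{lem:beta} gives $G\in\G$.
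\end{proof}

\section{General graphs: Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We first check that the problem lies in $\Pi_2^p$. Given $w$, consider the following linear system in $w'$. For all $X,Y\subseteq V(G)$, it requires $w'(X)-w'(Y)\ge1$ if $w(X)>w(Y)$, and $w'(X)=w'(Y)$ if $w(X)=w(Y)$. A multiple of $w$ is a solution, and every solution has $w'\ge1$. So the solution polyhedron has a vertex, which has polynomial bit size by Cramer's rule. This vertex orders the vertex sets of $G$ exactly as $w$ does. Hence $G\in\G$ if and only if, for all rational weight functions of this size and all safe sets $S$, there exists a connected safe set no heavier than $S$.

\subsection{The construction}

We reduce from the following $\Pi_2^p$-complete problem \cite{Stockmeyer,Wrathall}. Given a $3$-CNF formula $\varphi$ with universal and existential variables, decide whether every assignment of the universal variables extends to a satisfying assignment. In that case we call $\varphi$ \emph{true}.

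The first step is the usual translation into cliques, as for the min-max clique problem of Ko and Lin \cite{KL}. We build a graph $\Gamma$ whose vertex set $J$ is divided into \emph{couples} $\{j,\bar j\}$. Each universal variable has a couple, labeled by its two literals. Each occurrence of a literal in a clause has a couple, with both vertices labeled by that literal. Two vertices are adjacent unless they have complementary labels or belong to the same clause. A \emph{selection} is a set $\Sigma\subseteq J$ with one vertex from each couple. Let $q$ be the number of universal variables plus the number of clauses; we may assume that $q\ge3$. A $q$-clique has one vertex for each universal variable and each clause, with consistent labels. So $\varphi$ is true if and only if every selection contains a $q$-clique.

Next we define a multiset $E$ of subsets of $J$, called \emph{items}. For any two vertices $j,j'$, it has the item $\{j,j'\}$ if they are adjacent, and the two items $\{j\}$, $\{j'\}$ otherwise. Each vertex lies in $|J|-1$ items. Put $k=|E|-q(|J|-1)+\binom q2$. A $q$-set $Q$ that spans $f$ edges is disjoint from exactly $k-\binom q2+f$ items. Thus
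\begin{equation}\label{eq:clique}
\text{a $q$-set $Q$ is a clique if and only if at least $k$ items are disjoint from $Q$.}
\end{equation}
Also $k\ge1$, because $|J|\ge q+2$. Put
\[
a=4q^2,\qquad c=4qk,\qquad d=4q^2k-3q,\qquad M=(d+3)(2d+3).
\]
Then
\begin{equation}\label{eq:par}
ka=qc=d+3q,\qquad (k-1)a<d,\qquad c+1\le(q-1)(c+1)\le d-1 .
\end{equation}

We now define a graph $G_0$ with two \emph{sides} $A$ and $B$. Each side induces a perfect matching. Its edges are the \emph{bags}, and the two vertices of a bag are \emph{partners}. A \emph{group} $(W,W')$ of size $h$ consists of $h$ bags, each with one vertex in $W$ and one in $W'$.
\begin{itemize}
\item The side $A$ has a group $(P_e,P_e')$ of size $a$ for each item $e$, and a group $(T_j,T_{\bar j})$ of size $M$ for each couple.
\item The side $B$ has a group $(R_j,R_j')$ of size $d+c$ and a group $(Z_j,Z_j')$ of size $M$ for each $j\in J$.
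\end{itemize}
Let $m$ be twice the number of bags created so far, and let $n=m+d$. Add \emph{free} bags until $A$ has $m$ bags and $B$ has $n$ bags. Each side then has more than $m/2$ free bags. Every vertex of $A$ is adjacent to every vertex of $B$, with the following exceptions:
\begin{itemize}
\item $P_e$ is anticomplete to $R_j$ whenever $j\notin e$;
\item $T_j$ is anticomplete to $R_j'\cup Z_j'$ for every $j$;
\item $P_e'$ is anticomplete to $Z_j$ for all $e$ and $j$.
\end{itemize}
Between a bag of $A$ and a bag of $B$, at most one of the four possible edges is missing.

Finally, let $G$ have vertex set $V(G_0)\times\{1,2,3\}$, with $(v,i)$ adjacent to $(v',i')$ if and only if $i\ne i'$ and $v'\in N_{G_0}[v]$. The graph $G$ is $3$-colorable and can be built in polynomial time. Contracting the triangle over each vertex $v$ gives $G_0$, and then contracting the bags gives $K_{m,n}$.

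\begin{lem}\label{lem:unique}
If $G[S]$ and $G-S$ both have at least two components, then $S$ is $A\times\{1,2,3\}$ or $B\times\{1,2,3\}$.
\end{lem}

\begin{proof}
Split each of $S$ and its complement into two non-empty anticomplete sets, which we call \emph{opposite}. For each $v\in V(G_0)$, two vertices of the triangle over $v$ lie in the same one of the four sets. Call that set the \emph{label} of $v$. These two vertices dominate all triangles over $N_{G_0}[v]$. Hence:
\begin{itemize}
\item[($*$)] if the triangle over $v$ meets one of the four sets, then no vertex of $N_{G_0}[v]$ has the opposite label.
\end{itemize}
Take $u^*\in A$ and $v^*\in B$ in free bags. They form a dominating edge of $G_0$, so by ($*$) their labels are neither equal nor opposite. Call these labels $X_1$ and $Y_1$ respectively, and let $X_2$ and $Y_2$ be their opposites. By ($*$), $X_2$ lies over $A$ and $Y_2$ lies over $B$.

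Let the triangles over $u\in A$ and $v\in B$ meet $X_2$ and $Y_2$ respectively, and let $u',v'$ be the partners of $u,v$. By ($*$), a vertex of $N_{G_0}[u]\cap N_{G_0}[v]$ has label $X_2$ if it is in $A$, and $Y_2$ if it is in $B$. If $uv$ is not an edge, this applies to the adjacent vertices $u',v'$, and we use them instead. So assume that $uv$ is an edge. Then $u$ has label $X_2$ and $v$ has label $Y_2$. One of $u'v$, $uv'$ is an edge, say $u'v$, and so $u'$ has label $X_2$. The vertex $v'$ is adjacent to $u$ or $u'$, so it has label $Y_2$.

Every vertex of $B$ is adjacent to $u^*$ and to one of $u,u'$. By ($*$), its triangle avoids $X_1\cup X_2$. Likewise the triangles over $A$ avoid $Y_1\cup Y_2$.
\end{proof}

\subsection{True formulas}

\begin{lem}\label{lem:separator}
Suppose that $\varphi$ is true. Let $w\ge0$ be a function on $V(G_0)$ under which every bag weighs $1$. Then there is a set $S$ containing a free bag of each side such that $w(S)\le m$ and every component of $G_0-S$ weighs at most $m-1$.
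\end{lem}

\begin{proof}
Suppose not. Let $X$ be a subset of one side that avoids the free bags, has at most one vertex in each bag, and satisfies $w(X)\ge d+2$.

We claim that $w(N(X))>m-1$. Otherwise, start with $N(X)$ and one free bag from the side of $X$, and add vertices outside $X$ until the weight exceeds $m-1$. The resulting set $S$ has $m-1<w(S)\le m$ and contains a free bag of each side. The vertices of $X$ are isolated in $G_0-S$. The remaining vertices of $G_0-S$ weigh less than $m+n-(m-1)-(d+2)=m-1$ in total. So $S$ is as required, a contradiction.

Let $X^*$ be the set of partners of the vertices of $X$, and let $Y$ be a subset of the other side that is anticomplete to $X$. The set $N(X)$ consists of $X^*$ and some vertices of the other side outside $Y$. So the claim gives
\begin{equation}\label{eq:test}
w(Y)<\begin{cases} w(X^*)+1&\text{if }X\subseteq B,\\ w(X^*)+d+1&\text{if }X\subseteq A.\end{cases}
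\end{equation}

Choose a selection $\Sigma$ with $w(T_j)\ge M/2$ for all $j\in\Sigma$. We apply \eqref{eq:test} four times.
\begin{itemize}
\item[(1)] Let $j\in\Sigma$. If $w(R_j')\ge d+2$, then $X=R_j'$ and $Y=T_j$ give $M/2<d+c+1$, which is false. Hence $w(R_j)>c-2$ for all $j\in\Sigma$.
\item[(2)] Fix $j\in\Sigma$, and let $X$ consist of the $2d+4$ heaviest vertices of $T_j$. Then $w(X)\ge d+2\ge w(X^*)$. Taking $Y=Z_j'$ gives $w(Z_j')<2d+3$.
\item[(3)] For the same $j$, let $X$ consist of the $d+3$ heaviest vertices of $Z_j$. Then $w(X^*)\le(d+3)w(Z_j')/M<1$, so $w(X)>d+2$. Taking $Y=\bigcup_eP_e'$ gives $w(\bigcup_eP_e')<2$.
\item[(4)] Let $Q\subseteq\Sigma$ be a $q$-clique. By \eqref{eq:clique}, there are $k$ items disjoint from $Q$. Let $X$ be the union of their sets $P_e$. By (3), $w(X^*)<2$ and $w(X)>ka-2\ge d+2$. Taking $Y=\bigcup_{j\in Q}R_j$ gives $w(Y)<d+3$.
\end{itemize}
But (1) shows that this last set has $w(Y)>q(c-2)=d+q\ge d+3$, a contradiction.
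\end{proof}

\begin{prop}\label{prop:yes}
If $\varphi$ is true, then $G\in\G$.
\end{prop}

\begin{proof}
Let $S_0$ be a safe set of $(G,w)$. If $G[S_0]$ or $G-S_0$ has at most one component, then $\beta(G,S_0)$ is $K_1$ or a star, and $\cs(G,w)\le w(S_0)$ by Lemma~\ref{lem:beta} and Proposition~\ref{prop:suff}. So, by Lemmas~\ref{lem:unique} and~\ref{lem:beta}, we may work in $G_0$ with the contracted weights and assume that $S_0$ is $A$ or $B$.

If $S_0=B$, let $B_1$ be a heaviest bag of $B$. Then $A\cup B_1$ is a connected safe set. It weighs at most $w(B)$, since $m<n$ and no bag of $A$ is heavier than a bag of $B$.

Let $S_0=A$. After scaling, every bag of $A$ weighs at least $1$ and every bag of $B$ weighs at most $1$. Obtain $w'$ by rescaling each bag to weight $1$. For every set $D$,
\[
w(D)-w(A)=w(D\cap B)-w(A\setminus D)\le w'(D\cap B)-w'(A\setminus D)=w'(D)-m .
\]
Let $S$ be given by Lemma~\ref{lem:separator} for $w'$. Then $w(S)\le w(A)$, and every component of $G_0-S$ has $w$-weight at most $w(A)-1$. Every superset of $S$ is connected, as $S$ contains a dominating edge.

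Add vertices of $B$ to $S$ one at a time as long as $w(S)<w(A)-1$. This keeps $w(S)\le w(A)$. If we reach $w(S)\ge w(A)-1$, then $S$ is safe. Otherwise we end with $B\subseteq S$. If this set is not safe, then some bag $A_1$ of $A$ is heavier than $B$. In that case $A_1$ and its complement are connected and both weigh at most $w(A)$, and a heavier one is safe.
\end{proof}

\subsection{False formulas}

\begin{prop}\label{prop:no}
If $\varphi$ is not true, then $G\notin\G$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a selection with no $q$-clique. Define $w_0$ on $V(G_0)$ as follows.
\begin{itemize}
\item Give weight $1$ to one vertex of each free bag, and to every vertex of $P_e$ ($e\in E$), $Z_j$ ($j\in J$), $T_j$ ($j\in\Sigma$) and $R_j'$ ($j\notin\Sigma$).
\item For $j\in\Sigma$, spread weight $c+1$ evenly over $R_j$ and weight $d-1$ evenly over $R_j'$.
\item Give weight $0$ to all other vertices.
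\end{itemize}
Every bag weighs $1$. Let $F$ be the subgraph of $G_0$ induced by the vertices of positive weight. Its vertices in $A$ are independent, and its vertices in $B$ induce a graph of maximum degree one. So $F$ has a proper $3$-coloring $\chi$, and $v\mapsto(v,\chi(v))$ embeds $F$ in $G$.

Suppose that $G\in\G$, and apply Lemma~\ref{lem:limit} with $w_0$ placed on this copy of $F$. We obtain $S\subseteq V(F)$ such that $w_0(S)\le m$, some vertex of $F$ in $A$ avoids $S$, and every component of $F-S$ weighs at most $m$.

There are more than $m$ free bags, so $F-S$ has a vertex $v$ in a free bag. Let $Y$ be the set of vertices of $F-S$ on the side not containing $v$. They all lie in the component of $v$. Let $X$ be the set of vertices of $F-S$ outside that component. Then $X$ lies on the side of $v$, it is anticomplete to $Y$, and $w_0(X)\ge m+n-2m=d$. Write $\{X,Y\}=\{A',B'\}$ with $A'\subseteq A$ and $B'\subseteq B$. If $v\in A$, then $w_0(Y)\ge n-m=d$. If $v\in B$, then $Y\ne\emptyset$. In both cases $A'\ne\emptyset$ and $w_0(B')\ge d$.

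A vertex of a free bag of $A$ is complete to $B$. For $j\in\Sigma$, the non-neighbors in $B$ of a vertex of $T_j$ weigh only $d-1$. Hence $A'\subseteq\bigcup_eP_e$, and consequently $B'\subseteq\bigcup_{j\in\Sigma}R_j$.

We claim that $w_0(A')\ge d$. This is clear if $A'=X$, so let $A'=Y$ and $B'=X$. The partner of each vertex of $B'$ belongs to $F$ and is adjacent to both $X$ and $Y$, so it lies in $S$. As $d-1\ge c+1$, these partners weigh at least $w_0(B')\ge d$ in total. Thus $m\ge w_0(S)\ge m-w_0(A')+d$, which proves the claim.

By \eqref{eq:par}, $A'$ meets at least $k$ of the sets $P_e$, and $B'$ meets at least $q$ of the sets $R_j$ with $j\in\Sigma$. Since $A'$ and $B'$ are anticomplete, none of these items $e$ contains any of these vertices $j$. By \eqref{eq:clique}, $\Sigma$ contains a $q$-clique, a contradiction.
\end{proof}

Propositions~\ref{prop:yes} and~\ref{prop:no} complete the proof of Theorem~\ref{thm:hard}. They also justify the remarks that follow it. For a true formula, $G$ lies in $\G$ and is contractible to $K_{m,n}\in\F$. For a false formula, $G$ lies outside $\G$, although by Lemma~\ref{lem:unique} it is contractible to no member of $\F_2$.

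\end{document}
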